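\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The uniform convergence rate of $k$-means: a greedy proof and a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the worst-case uniform deviation
between the empirical and population $k$-means costs for $n$ samples
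from the unit ball of a Hilbert space. It is
$\min\{1,\sqrt{k\log k/n}\}$. Earlier upper bounds with nearly optimal
dependence on $k$ carried additional logarithms of $n$, and the known
lower bound was of order $\sqrt{k/n}$. We also show that no clustering
procedure has excess risk $O(\sqrt{k/n})$ in general. The upper bound
comes from a vector contraction inequality for convex functions that are
Lipschitz in the maximum norm. Its proof uses a greedy approximation
whose state is kept from one scale to the next, so that one potential
pays for the records of all scales. The matching lower bound comes from
plane curves with many points over a finite field.
\end{abstract}

\section{Introduction}

Let $\mathcal H$ be a separable real Hilbert space of infinite
dimension, with closed unit ball $B$. A codebook is a $k$-tuple
$\bc=(c_1,\ldots,c_k)\in B^k$, and its distortion at $x\in B$ is
\[
  f_\bc(x)=\min_{1\le j\le k}\|x-c_j\|^2.
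\]
Given a probability measure $P$ on $B$ and independent points
$X_1,\ldots,X_n$ with law $P$, the population and empirical costs are
\[
  R(\bc)=\int f_\bc\,dP,\qquad
  R_n(\bc)=\frac1n\sum_{i=1}^nf_\bc(X_i).
\]
We study the worst-case uniform deviation
\[
  \Delta(n,k)=\sup_P\,\E\sup_{\bc\in B^k}|R_n(\bc)-R(\bc)|.
\]

For one center, expanding the square shows that $\Delta(n,1)$ has order
$n^{-1/2}$. Treating the centers one at a time gives
$\Delta(n,k)\le Ck/\sqrt n$ \cite{BDL}. The correct rate is known to be
$\sqrt{k/n}$ up to logarithmic factors \cite{BLL,FMN}, and the remaining
question is which logarithms, if any, are needed. We show that exactly
one factor $\sqrt{\log k}$ is needed.

\begin{theorem}[The uniform deviation of $k$-means]\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $n\ge1$ and
$k\ge2$,
\begin{equation}\label{eq:main}
  c\min\left\{1,\sqrt{\frac{k\log k}{n}}\right\}
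  \le\Delta(n,k)\le
  C\min\left\{1,\sqrt{\frac{k\log k}{n}}\right\}.
\end{equation}
\end{theorem}

No relation between $n$ and $k$ is assumed. Thus the number of samples
needed to estimate the costs of all codebooks within a small
$\varepsilon$ has order $\varepsilon^{-2}k\log k$.

\subsection{Excess risk and earlier bounds}

The upper bound controls the codebook selected by empirical
minimization.

\begin{corollary}[Excess risk]\label{cor:erm}
Let $k\ge2$ and $0<\delta<1$. For every $P$, with probability at least
$1-\delta$, every minimizer $\widehat\bc$ of $R_n$ satisfies
\[
  R(\widehat\bc)-\inf_\bc R(\bc)
  \le C\sqrt{\frac{k\log k+\log(1/\delta)}{n}}.
\]
\end{corollary}

Let $\mathcal E(n,k)$ be the minimax excess risk. This is the infimum,
over all rules $\widehat\bc=\widehat\bc(X_1,\ldots,X_n)$, of
$\sup_P\bigl(\E R(\widehat\bc)-\inf_\bc R(\bc)\bigr)$. Clearly
$\mathcal E(n,k)\le2\Delta(n,k)$. Bartlett, Linder, and Lugosi
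\cite{BLL} proved a lower bound for $\mathcal E(n,k)$ which has order
$\sqrt{k/n}$ in high dimension. Biau, Devroye, and Lugosi \cite{BDL}
proved the dimension-free upper bound $Ck/\sqrt n$. Fefferman, Mitter,
and Narayanan \cite{FMN} reached $\sqrt{k/n}$ up to logarithmic factors;
see also \cite{FR,KKZ}. The best previous bound known to us is that of
Appert and Catoni \cite{AC}, of order
\[
  \log\left(\frac nk\right)\sqrt{\frac{k\log k}{n}}.
\]
Theorem~\ref{thm:main} removes the first factor and shows that a bound
on the uniform deviation cannot be improved further. One might still
hope that some other rule attains the lower bound of \cite{BLL}. This is
not the case.

\begin{theorem}[The rate $\sqrt{k/n}$ is unattainable]\label{thm:minimax}
Let $b$ be a sufficiently large integer, and put $k=2^{b^2-b-3}$ and
$n=bk/32$. Then $\mathcal E(n,k)\ge\frac1{10}$. In particular, along
this sequence,
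\[
  \mathcal E(n,k)\ge c(\log k)^{1/4}\sqrt{\frac kn}.
\]
\end{theorem}

We do not determine the exact order of $\mathcal E(n,k)$. Our results
place $\sup_n\sqrt{n/k}\,\mathcal E(n,k)$ between constant multiples of
$(\log k)^{1/4}$ and $(\log k)^{1/2}$ for these $k$. The quantity
settled here is $\Delta(n,k)$.

\subsection{The connection with vector contraction}

After subtracting $\|x\|^2$, the function $f_\bc$ is the negative of a
maximum of $k$ affine functions. Maurer's vector contraction inequality
\cite{Maurer} removes a maximum of $K$ linear functionals of a unit
vector from a Rademacher average at the cost of a factor $\sqrt K$.
Covering arguments in the maximum norm replace this by powers of
$\log(nK)$; see Zhang \cite{Zhang}, Lei, Dogan, Zhou, and Kloft
\cite{LDZK}, and Foster and Rakhlin \cite{FR}. Related bounds and open
questions for $k$-fold maxima are discussed by Attias and Kontorovich
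\cite{AK}. Theorem~\ref{thm:contraction} below gives the factor
$\sqrt{\log K}$, with no dependence on $n$, for every convex function
that is Lipschitz in the maximum norm.

\subsection{The method and its sources}

The main idea is taken from the proof of Bourgain's $\Lambda(p)$ theorem
by Burstein, Iosevich, and Krause \cite{BIK}. They approximate a target
greedily, never restart when the accuracy is refined, and encode the
updates by discrete histories. One potential then bounds a geometrically
weighted sum of the lengths of the histories. Our estimate
\eqref{eq:cumulative} is the analogue of their cumulative bound.

We add two things. First, the updates are drawn from a distribution that
the earlier records predict, so an update does not cost $\log(nK)$. The
error of this prediction is charged to an entropy which can decrease by
only $\log K$ per sample point. Second, a direction takes part in the
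greedy procedure for only $O(\log K)$ scales.

Several other ingredients are borrowed. The update is the perceptron
step, whose use for covering numbers appears in \cite{Zhang}. Chaining
with information costs appears in \cite{AAV,AB}, and is applied to
$k$-means in \cite{AC}. Comparing an optimizer with a posterior copy,
and charging the difference to the entropy of the optimal choice,
follows Russo and Van Roy \cite{RVR}. In the lower bound, covering a set
by blocks of logarithmic size is the mechanism found by Eisenstat and
Angluin \cite{EA} for $k$-fold unions. Our task is to realize such
blocks by Euclidean balls with a margin that does not shrink with $k$.

\subsection{Conventions and an outline of the argument}

Logarithms are natural unless a base is shown, and $[n]=\{1,\ldots,n\}$.
The letters $c$ and $C$ without subscripts stand for positive absolute
constants, not always the same ones. We write
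$\sigma=(\sigma_1,\ldots,\sigma_n)$ for independent uniform signs and
$x_+=\max\{x,0\}$.

Section~\ref{sec:contraction} proves the contraction inequality. At
scale $t$ we disclose a record describing the maximizer of the
Rademacher sum. If $\kappa_t$ is the cost of the first $t$ records and
$V_t$ is the variance that they leave unexplained, we show that
$\sum_t2^{-t}\kappa_t\le C$ and $\sum_t2^tV_t\le Cn\log K$. These two
sums control the Rademacher average. Section~\ref{sec:proof} deduces the
upper bound in Theorem~\ref{thm:main} and constructs the example for the
lower bound. Section~\ref{sec:complements} contains the proof of
Theorem~\ref{thm:minimax} and an application to multiclass losses.

\section{A contraction estimate in the maximum norm}\label{sec:contraction}

The next statement makes no reference to clustering, and its vectors
need not be related in any way.

\begin{theorem}\label{thm:contraction}
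Let $K\ge2$, and let $z_{i,a}$, for $i\in[n]$ and $a\in[K]$, be vectors
of norm at most one in a real Hilbert space. Let
$\phi_1,\ldots,\phi_n:\mathbb R^K\to\mathbb R$ be convex functions with
$|\phi_i(h)-\phi_i(h')|\le\max_a|h_a-h_a'|$, and set
\[
  \psi_i(w)=\phi_i\bigl(\ip w{z_{i,1}},\ldots,\ip w{z_{i,K}}\bigr).
\]
Then
\begin{equation}\label{eq:contraction}
  \E\sup_{\|w\|\le1}\sum_{i=1}^n\sigma_i\psi_i(w)\le C\sqrt{n\log K}.
\end{equation}
\end{theorem}

\subsection{The maximizer and its active coordinates}

We may replace the Hilbert space by the span of the $z_{i,a}$. Fix a
maximizer $W=W(\sigma)$ in \eqref{eq:contraction} for each choice of
signs. A subgradient of $\phi_i$ at $(\ip W{z_{i,a}})_a$ has $\ell^1$
norm at most one, so its absolute values are dominated by a probability
vector $(p_{i,a})_a$, which is a function of $\sigma$. The subgradient
inequality and the Cauchy--Schwarz inequality give, for every $w$,
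\begin{equation}\label{eq:subgradient}
  \bigl(\psi_i(W)-\psi_i(w)\bigr)_+^2
  \le\sum_ap_{i,a}\ip{W-w}{z_{i,a}}^2.
\end{equation}
When $\phi_i$ is the maximum, $p_i$ can be taken to be the point mass at
a maximizing index.

Choose an orthonormal basis $(e_l)$ diagonalizing the second moments of
$W$. The coordinates $W_l=\ip W{e_l}$ then satisfy
\[
  \E W_lW_{l'}=0\quad(l\ne l'),\qquad
  \theta_l:=\E W_l^2,\qquad\sum_l\theta_l\le1.
\]
For an integer $t\ge1$ put $y_{l,t}=2^t\theta_l$. At scale $t$, call $l$
\emph{small} if $y_{l,t}<1/K$, \emph{large} if $y_{l,t}>K$, and
\emph{active} otherwise. Let $\Pi_t$ be the orthogonal projection onto
the active coordinates, and set
\[
  \ell^t_{i,a}=\|\Pi_tz_{i,a}\|^2\le1.
\]
These objects are deterministic. A coordinate is active at no more than
$2\log_2K+1$ scales, and therefore
\begin{equation}\label{eq:window}
  \sum_{t\ge1}\ell^t_{i,a}\le5\log K.
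\end{equation}

\subsection{One greedy state for every scale}

Using $\sigma$ and auxiliary randomness, we construct records
$M_1,M_2,\ldots$ and states $v_0=0,v_1,v_2,\ldots$. Let $\cF_t$ be the
$\sigma$-algebra generated by $M_1,\ldots,M_t$, with $\cF_0$ trivial,
and define the predicted weights
\[
  p^t_{i,a}=\E[p_{i,a}\mid\cF_t].
\]

Suppose that the first $t-1$ scales are complete. Let $\nu_t$ be the
probability measure on pairs $(i,a)$ proportional to
$p^{t-1}_{i,a}\ell^t_{i,a}$. It is determined by the earlier records. If
all these weights vanish, no update is made at this scale. For
$\ell^t_{i,a}>0$, write $u_{i,a}$ for the unit vector in the direction
of $\Pi_tz_{i,a}$, and put $\varepsilon_t=2^{-t/2}$.

Begin with $v=v_{t-1}$. Look for an integer $m\ge1$ and a sign $\eta$
for which the set
\[
  A=\{(i,a):\eta\ip{W-v}{u_{i,a}}\ge m\varepsilon_t\}
\]
has $\nu_t(A)\ge e^{-5m^2}$. If there is such a pair, take the first in
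a fixed ordering, draw $(i,a)$ from $\nu_t$ conditioned on $A$, and
replace $v$ by
\begin{equation}\label{eq:update}
  v+\eta m\varepsilon_tu_{i,a}.
\end{equation}
Repeat until no pair $(m,\eta)$ qualifies, and call the final state
$v_t$.

The potential is $\|W-v\|^2$, initially at most one. The update
\eqref{eq:update} lowers it by
\[
  2m\varepsilon_t\eta\ip{W-v}{u_{i,a}}-m^2\varepsilon_t^2
  \ge m^22^{-t}.
\]
Hence each scale ends after finitely many updates. If $s_t$ denotes the
sum of $m^2$ over the updates at scale $t$, then
\begin{equation}\label{eq:budget}
  \sum_{t\ge1}2^{-t}s_t\le1.
\end{equation}
When scale $t$ ends, the $\nu_t$-measure of
$\{|\ip{W-v_t}{u_{i,a}}|\ge m\varepsilon_t\}$ is at most $2e^{-5m^2}$
for all $m\ge1$. Since $e+\sum_{m\ge1}2e^{-5m^2+(m+1)^2}<4$, we obtain
\begin{equation}\label{eq:accuracy}
  \sum_{i,a}p^{t-1}_{i,a}\ell^t_{i,a}
     \exp\bigl(2^t\ip{W-v_t}{u_{i,a}}^2\bigr)
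  \le4\sum_{i,a}p^{t-1}_{i,a}\ell^t_{i,a}.
\end{equation}
Terms with $\ell^t_{i,a}=0$ are understood to be zero.

The large coordinates are described directly. For each large $l$, put
$d_{l,t}=\sqrt{\theta_l}/y_{l,t}$, and round $W_l/d_{l,t}$ at random to
a neighboring integer $N_{l,t}$ so that its mean given $\sigma$ is
$W_l/d_{l,t}$. All roundings use fresh independent randomness. The
record $M_t$ consists of these integers and the ordered list of the
quadruples $(m,\eta,i,a)$ used at scale $t$. It takes finitely many
values, and the approximation
\[
  W^t=\Pi_tv_t+\sum_{l\text{ large}}d_{l,t}N_{l,t}e_l
\]
is $\cF_t$-measurable. Every $l$ with $\theta_l>0$ is eventually large,
so $W^t\to W$ uniformly.

Write
\begin{equation}\label{eq:split}
  W-W^t=\Pi_t(W-v_t)+\rho_t.
\end{equation}
The coordinates of $\rho_t$ are orthogonal random variables. The $l$th
one has second moment $2^{-t}y_{l,t}$ if $l$ is small, zero if $l$ is
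active, and at most $d_{l,t}^2=2^{-t}/y_{l,t}$ if $l$ is large. Summing
two geometric series gives $\sum_t2^t\E\ip{\rho_t}{e_l}^2\le4/K$ for
each $l$. This leaves enough room to sum over all $K$ indices $a$:
\begin{equation}\label{eq:remainder}
  \sum_{t\ge1}2^t\,\E\sum_{i,a}\ip{\rho_t}{z_{i,a}}^2\le4n.
\end{equation}

\subsection{The weighted cost of the records}

We define a reference law $Q$ for the records which does not involve
$\sigma$. Given the earlier records, generate the list at scale $t$ one
entry at a time. Stop with probability $\frac12$, and otherwise append
$(m,\eta,i,a)$, the probability of this entry being
$2^{-m-2}\nu_t(i,a)$. If $\nu_t$ is undefined, stop at once.
Independently, give $N_{l,t}=N$ a probability proportional to
$e^{-|N|/y_{l,t}}$. Let $L_t$ be the conditional probability of the
observed records $M_1,\ldots,M_t$ given $\sigma$, divided by their
probability under $Q$, and put $\kappa_t=\E\log L_t$.

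An update contributes at most $\log(2^{m+2}e^{5m^2})\le8m^2$ to
$\log L_t$, and the end of a list contributes at most one. For a
rounding, write $y=y_{l,t}>2$. The normalizing sum is at most
$1+2y\le3y$, and $\E|N_{l,t}|\le y+1\le2y$, so the expected contribution
is at most $\log(3y)+2$. Thus $\kappa_t\le b_1+\cdots+b_t$, where
\[
  b_t=1+8\E s_t+\sum_{l\text{ large}}\bigl(\log(3y_{l,t})+2\bigr).
\]
For fixed $l$, the numbers $y_{l,t}$ double with $t$, and hence
\[
  \sum_{t:\,y_{l,t}>K}2^{-t}\bigl(\log(3y_{l,t})+2\bigr)
  =\theta_l\sum_{t:\,y_{l,t}>K}\frac{\log(3y_{l,t})+2}{y_{l,t}}
  \le C\theta_l.
\]
Together with \eqref{eq:budget} and $\sum_l\theta_l\le1$, this gives
\begin{equation}\label{eq:cumulative}
  \sum_{t\ge1}2^{-t}\kappa_t\le2\sum_{t\ge1}2^{-t}b_t\le C.
\end{equation}

The cost enters through the following averaged union bound. If
$\xi\in\mathbb R^n$ is $\cF_t$-measurable and $\lambda>0$, then
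\begin{equation}\label{eq:union}
  \E\ip\sigma\xi\le\frac\lambda2\E\|\xi\|^2+\frac{\kappa_t}\lambda.
\end{equation}
Indeed, for a fixed vector $\xi$, the mean over $\sigma$ of
$\exp(\lambda\ip\sigma\xi-\lambda^2\|\xi\|^2/2)$ is at most one. Summing
over the possible records with the weights $Q$ gives
\[
  \E\left[L_t^{-1}
    \exp\left(\lambda\ip\sigma\xi-\frac{\lambda^2}2\|\xi\|^2\right)
    \right]\le1,
\]
and Jensen's inequality yields \eqref{eq:union}.

\subsection{Changing the weights}

The estimate \eqref{eq:accuracy} uses the weights $p^{t-1}$. We need to
control the error under the next two predictions, namely
\[
  E_t=\E\sum_{i,a}\bigl(p^t_{i,a}+p^{t+1}_{i,a}\bigr)
        \ip{W-W^t}{z_{i,a}}^2.
\]

\begin{lemma}\label{lem:errors}
We have $\sum_{t\ge1}2^tE_t\le Cn\log K$.
\end{lemma}

\begin{proof}
Set $H_t=-\E\sum_{i,a}p^t_{i,a}\log p^t_{i,a}\in[0,n\log K]$. The
predicted weights form a nonnegative martingale. For $s\ge t$, it
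follows that $p^s_{i,a}=0$ almost surely on $\{p^{t-1}_{i,a}=0\}$ and
that
\begin{equation}\label{eq:entropy}
  \E\sum_{i,a}p^s_{i,a}\log\frac{p^s_{i,a}}{p^{t-1}_{i,a}}
  =H_{t-1}-H_s.
\end{equation}
In particular, $H_t$ is nonincreasing.

For $p\ge0$, $q>0$, and real $x$, Young's inequality reads
$px\le p\log(p/q)-p+qe^x$. Since $p\log(p/q)-p+q\ge0$, for
$0\le\ell\le1$ we get
\[
  p\ell x\le\bigl(p\log(p/q)-p+q\bigr)+q\ell e^x.
\]
Apply this with $p=p^s_{i,a}$, $q=p^{t-1}_{i,a}$, $\ell=\ell^t_{i,a}$,
and $x=2^t\ip{W-v_t}{u_{i,a}}^2$, noting that
$\ell x=2^t\ip{\Pi_t(W-v_t)}{z_{i,a}}^2$. After summing and taking
expectations, \eqref{eq:accuracy} and \eqref{eq:entropy} give
\[
  2^t\,\E\sum_{i,a}p^s_{i,a}\ip{\Pi_t(W-v_t)}{z_{i,a}}^2
  \le H_{t-1}-H_s+4\sum_{i,a}\ell^t_{i,a}\E p_{i,a}.
\]
Use $s=t$ and $s=t+1$, and insert \eqref{eq:split}. The result is
\[
  2^tE_t\le4(H_{t-1}-H_{t+1})+16\sum_{i,a}\ell^t_{i,a}\E p_{i,a}
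       +4\cdot2^t\,\E\sum_{i,a}\ip{\rho_t}{z_{i,a}}^2.
\]
When we sum over $t$, the first term telescopes to at most $8n\log K$.
The second contributes at most $80n\log K$ by \eqref{eq:window}, and the
third at most $16n$ by \eqref{eq:remainder}.
\end{proof}

\subsection{From records to the Rademacher average}

For a random vector $Y$, define a seminorm using the true weights:
\[
  \|Y\|_*^2=\E\sum_{i,a}p_{i,a}\ip Y{z_{i,a}}^2.
\]
The increment $W^{s+1}-W^s$ is $\cF_{s+1}$-measurable, so in its
seminorm we may replace $p$ by $p^{s+1}$. Writing the increment as
$(W-W^s)-(W-W^{s+1})$ then gives
$\|W^{s+1}-W^s\|_*\le\sqrt{E_s}+\sqrt{E_{s+1}}$. Since $W^s\to W$,
\[
  2^{t/2}\|W-W^t\|_*\le2\sum_{s\ge t}2^{-(s-t)/2}\sqrt{2^sE_s}.
\]
Convolution with a summable sequence is bounded on $\ell^2$, so
Lemma~\ref{lem:errors} implies
\begin{equation}\label{eq:true-errors}
  \sum_{t\ge1}2^t\|W-W^t\|_*^2\le Cn\log K.
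\end{equation}

Put $\psi=(\psi_i(W))_{i\le n}$ and
\[
  \psi^t=\E[\psi\mid\cF_t],\qquad V_t=\E\|\psi-\psi^t\|^2.
\]
Since $|\psi_i(W)-\psi_i(0)|\le1$, we have $V_0\le n$. For $t\ge1$, let
$W'$ have the same conditional law as $W$ given $\cF_t$, and be
conditionally independent of $\sigma$. By symmetry and
\eqref{eq:subgradient},
\begin{align*}
  V_t&=\E\sum_i\bigl(\psi_i(W)-\psi_i(W')\bigr)_+^2\\
  &\le2\|W-W^t\|_*^2+2\,\E\sum_{i,a}p_{i,a}\ip{W'-W^t}{z_{i,a}}^2\\
  &=2\|W-W^t\|_*^2+2\,\E\sum_{i,a}p^t_{i,a}\ip{W-W^t}{z_{i,a}}^2,
\end{align*}
where the last line uses the conditional independence. The final
expectation is at most $E_t$. Lemma~\ref{lem:errors} and
\eqref{eq:true-errors} therefore show that
\begin{equation}\label{eq:variance}
  \sum_{t\ge0}2^tV_t\le Cn\log K.
\end{equation}

In particular, $\psi^t\to\psi$ in $L^2$. The vector $\psi^0$ is
deterministic, so $\E\ip\sigma{\psi^0}=0$. Apply \eqref{eq:union} to
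$\xi=\psi^t-\psi^{t-1}$, for which $\E\|\xi\|^2\le V_{t-1}$, with
$\lambda=2^t\lambda_0$. Summing over $t$ gives
\[
  \E\ip\sigma\psi
  \le\frac{\lambda_0}2\sum_{t\ge1}2^tV_{t-1}
      +\frac1{\lambda_0}\sum_{t\ge1}2^{-t}\kappa_t
  \le C\left(\lambda_0n\log K+\frac1{\lambda_0}\right),
\]
by \eqref{eq:variance} and \eqref{eq:cumulative}. The choice
$\lambda_0=(n\log K)^{-1/2}$ proves Theorem~\ref{thm:contraction}.

\begin{remark}
Restarting the greedy procedure at each scale would replace
\eqref{eq:budget} by the separate bounds $s_t\le2^t$. The sum in
\eqref{eq:cumulative} would then grow with the number of scales used.
Keeping the state removes this growth, and \eqref{eq:window} removes the
corresponding growth from \eqref{eq:variance}. Both are needed for a
bound free of $\log n$.
\end{remark}

\section{Proof of the uniform deviation theorem}\label{sec:proof}

\subsection{The upper bound}

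Since $0\le f_\bc\le4$, we always have $\Delta(n,k)\le4$. Write
$f_\bc(x)=\|x\|^2-g_\bc(x)$, where
\[
  g_\bc(x)=\max_j\bigl(2\ip{c_j}x-\|c_j\|^2\bigr).
\]
The term $\|x\|^2$ contributes at most $n^{-1/2}$ to the expected
deviation. The class $\{g_\bc\}$ contains zero, so its two one-sided
deviations are nonnegative. Symmetrizing each of them gives
\begin{equation}\label{eq:symmetrization}
  \E\sup_\bc|R_n(\bc)-R(\bc)|
  \le\frac1{\sqrt n}+\frac4n\,\E\sup_\bc\sum_i\sigma_ig_\bc(X_i).
\end{equation}
Condition on the sample and work in $(\mathcal H\oplus\mathbb R)^k$. Let
$w$ have $j$th block $(c_j,\|c_j\|^2)/\sqrt{2k}$. Let $z_{i,j}$ have
$j$th block $(2X_i,-1)/\sqrt5$ and all other blocks zero. These vectors
have norm at most one, and
\[
  g_\bc(X_i)=\sqrt{10k}\,\max_j\ip w{z_{i,j}}.
\]
Theorem~\ref{thm:contraction} with $K=k$ bounds the right side of
\eqref{eq:symmetrization} by $C\sqrt{k\log k/n}$. This is the upper
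bound in \eqref{eq:main}.

Changing one sample point changes $\sup_\bc|R_n(\bc)-R(\bc)|$ by at most
$4/n$. By McDiarmid's inequality, this supremum exceeds its mean by more
than $\sqrt{8\log(1/\delta)/n}$ with probability at most $\delta$. The
excess risk of an empirical minimizer is at most twice the supremum,
which proves Corollary~\ref{cor:erm}.

\subsection{Curves containing a fixed proportion of the plane}

We use affine images of a Fermat curve with many rational points; such
curves are classical, see \cite{GV}. We also use B\'ezout's theorem in
the following form: coprime polynomials in two variables, of degrees $d$
and $d'$, have at most $dd'$ common zeros.

\begin{lemma}\label{lem:curves}
Let $s\ge2$, $q=5^s$, and $d=(q-1)/4$. There are $q^3$ pairwise
nonproportional irreducible polynomials of degree $d$ in $\F_q[X,Y]$,
each having exactly $m:=3d^2+2d$ zeros in $\F_q^2$.
\end{lemma}

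\begin{proof}
The map $x\mapsto x^d$ sends $\F_q^*$ onto $\F_5^*$, with fibers of size
$d$. A solution of $x^d+y^d=1$ has $(x^d,y^d)=(a,1-a)$ for some
$a\in\F_5$. Each of $a=2,3,4$ gives $d^2$ solutions, and each of $a=0,1$
gives $d$. Since $d\equiv1\pmod5$, the polynomial $X^d-1$ has a simple
root at $1$. Thus $Y^d+X^d-1$ is irreducible by Eisenstein's criterion.

Irreducibility and the number of zeros are preserved by invertible
affine substitutions, so they pass to
\[
  (X-a_1)^d+(Y-a_2-a_3X)^d-1\qquad(a_1,a_2,a_3\in\F_q).
\]
These polynomials are monic in $Y$. The coefficient of $Y^{d-1}$ is
$-(a_2+a_3X)$, which determines $a_2$ and $a_3$, and then $(X-a_1)^d$
determines $a_1$. Hence no two of them are proportional.
\end{proof}

\subsection{Codebooks that follow a random subset}

\begin{lemma}\label{lem:codebooks}
For every sufficiently large $k$ there are a set $\mathcal X\subset B$
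of $N\ge ck\log k$ points and a number $\beta\in[\frac16,1]$ with the
following property. To every $Y\subset\mathcal X$ one can assign a set
$Z(Y)\subset Y$ and a codebook $\bc\in B^k$ such that
\[
  f_\bc=1-\beta1_{Z(Y)}\quad\text{on }\mathcal X.
\]
Moreover, if $Y$ is a uniformly random subset of $\mathcal X$, then
$\Prob(x\in Z(Y))\ge\frac15$ for each $x\in\mathcal X$.
\end{lemma}

\begin{proof}
Take $s,q,d,m$ as in Lemma~\ref{lem:curves}, with $s$ to be chosen at
the end. Let $\mathcal P$ be the space of polynomials in $\F_q[X,Y]$ of
degree less than $2d$, and put
\[
  D=q^{d(d+1)/2},\qquad
  k_s=\frac{|\mathcal P|}D=q^{d(3d+1)/2},\qquad
  r=\lceil\log_2D\rceil.
\]
Then $k_s\le D^3$ and $r\le q^3$. Choose $r$ of the polynomials from
Lemma~\ref{lem:curves}, say $P_1,\ldots,P_r$, with zero sets
$S_1,\ldots,S_r\subset\F_q^2$. Let $\mathcal V_i$ be the subspace of
multiples of $P_i$ in $\mathcal P$. It has $D$ elements, and
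\begin{equation}\label{eq:transversal}
  \mathcal V_i\cap\mathcal V_j=\{0\}\qquad(i\ne j),
\end{equation}
because a nonzero common multiple has degree at least $2d$. By
B\'ezout's theorem, a polynomial in $\mathcal P\setminus\mathcal V_i$
has fewer than $2d^2\le\frac23m$ zeros in $S_i$.

Take orthonormal vectors $e_{\omega,a}$ indexed by $\omega\in\F_q^2$ and
$a\in\F_q$. For $f,g\in\mathcal P$, define the unit vectors
\[
  x_{i,f}=\frac1{\sqrt m}\sum_{\omega\in S_i}e_{\omega,f(\omega)},
  \qquad
  y_g=\frac1q\sum_{\omega\in\F_q^2}e_{\omega,g(\omega)}.
\]
The sets $S_i$ are distinct, since $|S_i\cap S_j|\le d^2<m$. Thus the
points $x_{i,f}$ correspond bijectively to the pairs
$(i,f+\mathcal V_i)$, and there are $rk_s$ of them. Put
$\alpha=\sqrt m/q$. Since $q=4d+1$, we have
$\frac3{16}\le\alpha^2\le\frac14$. Counting the points of $S_i$ where
$f=g$ gives
\[
  \ip{x_{i,f}}{y_g}=\alpha\quad\text{if }f-g\in\mathcal V_i,
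  \qquad
  \ip{x_{i,f}}{y_g}\le\frac23\alpha\quad\text{otherwise}.
\]
Define the block $T_g=\{x_{i,g}:i\in[r]\}$, its center
$c_g=\frac43\alpha y_g\in B$, and $\beta=\frac89\alpha^2\ge\frac16$. For
each of our points $x$, expanding the square shows that
\begin{equation}\label{eq:margin}
  \|x-c_g\|^2=1-\beta\quad\text{if }x\in T_g,
  \qquad
  \|x-c_g\|^2\ge1\quad\text{otherwise}.
\end{equation}
Each point lies in $D$ blocks. By \eqref{eq:transversal}, two different
blocks share at most one point.

Now let $s$ be the largest integer with $10k_s+1\le k$. Let $\mathcal X$
be the union of $u=\lfloor(k-1)/(10k_s)\rfloor$ copies of this
configuration, placed in orthogonal subspaces. The relations
\eqref{eq:margin} remain valid across different copies. Since
$\log k_{s+1}\le C\log k_s\le Cr$ and $uk_s\ge(k-1)/20$, we have
$N=urk_s\ge ck\log k$.

Given $Y$, consider the blocks contained in $Y$. If there are at most
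$k-1$ of them, let $Z(Y)$ be their union, and form $\bc$ from their
centers and copies of the origin. Otherwise let $Z(Y)$ be empty and put
every center at the origin. In both cases \eqref{eq:margin} gives
$f_\bc=1-\beta1_{Z(Y)}$.

For random $Y$, the expected number of blocks contained in $Y$ is
$u|\mathcal P|2^{-r}\le uk_s$. The second case therefore has probability
at most $\frac1{10}$. Given that $x\in Y$, the $D$ blocks through $x$
are contained in $Y$ independently, each with probability
$2^{1-r}\ge1/D$. Consequently
\[
  \Prob(x\in Z(Y))\ge\frac12(1-e^{-1})-\frac1{10}\ge\frac15.
  \qedhere
\]
\end{proof}

\subsection{The lower bound}

First let $P$ be uniform on the origin and one unit vector, and put all
centers at the origin. The fluctuations of a binomial variable give
\begin{equation}\label{eq:trivial}
  \Delta(n,k)\ge\frac c{\sqrt n}.
\end{equation}
This proves the lower bound in \eqref{eq:main} when $k$ is bounded.

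For large $k$, let $P$ be uniform on the set $\mathcal X$ from
Lemma~\ref{lem:codebooks}. The standard desymmetrization inequality
gives
\begin{equation}\label{eq:desymmetrization}
  2\Delta(n,k)\ge\E\sup_\bc
    \left|\frac1n\sum_i\sigma_i\bigl(R(\bc)-f_\bc(X_i)\bigr)\right|.
\end{equation}
For $x\in\mathcal X$, put $U_x=\sum_{i:X_i=x}\sigma_i$. Let $Y$ consist
of the points with $U_x>0$, together with each point having $U_x=0$
independently with probability $\frac12$. Then $Y$ is a uniformly random
subset, independent of the family $(|U_x|)_x$. Insert the codebook
assigned to $Y$ into \eqref{eq:desymmetrization}. Since $Z(Y)\subset Y$
and $\E|\sum_i\sigma_i|\le\sqrt n$,
\[
  2\Delta(n,k)
  \ge\frac\beta n\sum_x\E|U_x|\,\Prob(x\in Z(Y))-\frac1{\sqrt n}.
\]
With $\mu=n/N$, we have $\E U_x^2=\mu$ and $\E U_x^4\le\mu+3\mu^2$.
H\"older's inequality gives $\E|U_x|\ge\mu/\sqrt{1+3\mu}$, and hence
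\[
  2\Delta(n,k)+\frac1{\sqrt n}\ge\frac1{30\sqrt{1+3n/N}}
  \ge c\min\left\{1,\sqrt{\frac{k\log k}n}\right\}.
\]
By \eqref{eq:trivial}, the left side is at most $C\Delta(n,k)$. This
completes the proof of Theorem~\ref{thm:main}.

\section{Complements}\label{sec:complements}

\subsection{A lower bound for arbitrary procedures}

The centers in Lemma~\ref{lem:codebooks} need not be optimal for any
natural distribution. For the excess risk we must control all competing
codebooks, and we use the bilinear forms graph of Delsarte
\cite{Delsarte} instead.

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Put $r=2^b$ and $N=2^{b^2}=8kr$. Identify each $b\times b$ matrix $M$
over $\F_2$ with the unit vector
\[
  x_M=\frac1r\bigl((-1)^{u^{\mathsf T}Mv}\bigr)_{u,v\in\F_2^b},
  \qquad\text{so that}\qquad
  \ip{x_M}{x_{M'}}=2^{-\operatorname{rank}(M-M')}.
\]
Let $U$ be the uniform measure on these $N$ points. On them,
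$g_\bc=1-f_\bc$ and $|g_\bc|\le3$. A \emph{line} is a set
$\{M+uv^{\mathsf T}:v\in\F_2^b\}$ with $u\ne0$. Each line has $r$
points, each point lies on $r-1$ lines, and distinct lines share at most
one point.

Choose $k$ independent uniform lines $L_1,\ldots,L_k$, and let $P$ be
the average of their uniform measures. Any two points of a line have
inner product at least $\frac12$. The codebook of the $k$ centroids
therefore satisfies
\begin{equation}\label{eq:planted}
  \int g_\bc\,dP\ge\frac12.
\end{equation}

We next show that no codebook does as well for $U$. Call two matrices
adjacent if their difference has rank one. A matrix of rank two is a sum
of two matrices of rank one in six ordered ways, one for each ordered
basis of its column space. If a matrix of rank one is such a sum, both
summands have its column space or both have its row space. Thus distinct
nonadjacent matrices have at most six common neighbors, and adjacent
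matrices have at most $2r$. If a nonempty set $A$ induces a graph of
average degree $\bar d$, counting paths of length two gives
\[
  \bar d(\bar d-1)\le2r\bar d+6|A|,
  \qquad\text{so}\qquad\bar d\le2r+1+\sqrt{6|A|}.
\]
It follows that, for every vector $y$,
\[
  \sum_{M\in A}\bigl(2\ip y{x_M}-\|y\|^2\bigr)
  \le\frac1{|A|}\Bigl\|\sum_{M\in A}x_M\Bigr\|^2
  \le\frac{|A|+3+\bar d}4
  \le\frac{|A|}4+r+\sqrt{|A|}.
\]
Sum this over the cells of a nearest-center partition. As $b\to\infty$,
\begin{equation}\label{eq:null}
  \sup_\bc\int g_\bc\,dU\le\frac14+\frac{kr}N+\sqrt{\frac kN}
  =\frac38+o(1).
\end{equation}

It remains to show that the sample says little about $P$. Given the
lines, draw $X_1,\ldots,X_{2n}$ independently from $P$. Unconditionally,
these points are exchangeable and each has law $U$. Let $\mathcal D$ be
the relative entropy of their joint law with respect to
$U^{\otimes2n}$. Let $P'$ be an independent copy of $P$, built from
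lines $L_1',\ldots,L_k'$. The joint density of the sample is
$\E_{P'}\prod_i\frac{dP'}{dU}(X_i)$, so Jensen's inequality gives
\[
  \mathcal D\le\E_P\log\E_{P'}\left(\int\frac{dP'}{dU}\,dP\right)^{2n},
  \qquad
  \int\frac{dP'}{dU}\,dP=\frac8{kr}\sum_{j,j'}|L_j\cap L'_{j'}|.
\]
Put $\lambda=16n/(kr)=b/(2r)\le1$, and let $J$ be the size of the
intersection of a uniform line with a fixed line. Then $J\in\{0,1,r\}$,
$\E J=r^2/N$, and $\Prob(J=r)\le2/N$. Use $x^{2n}\le e^{2n(x-1)}$, then
the independence of the $L'_{j'}$, then Jensen's inequality and the
independence of the $L_j$. We obtain
\begin{align*}
  \mathcal D
  &\le k\,\E_P\log\E_{L_1'}
      \exp\Bigl(\lambda\sum_j\bigl(|L_j\cap L_1'|-\E J\bigr)\Bigr)\\
  &\le k^2\,\E\bigl[e^{\lambda J}-1-\lambda J\bigr]
   \le\frac{k^2}N\bigl(\lambda^2r^2+2e^{\lambda r}\bigr)
   =\frac k{8\cdot2^b}\left(\frac{b^2}4+2e^{b/2}\right)=o(n).
\end{align*}

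Let $I_j$ be the mutual information between $X_{j+1}$ and
$(X_1,\ldots,X_j)$. The chain rule gives $\mathcal D=\sum_{j<2n}I_j$,
and $I_j$ is nondecreasing by exchangeability. Hence
$I_n\le\mathcal D/n=o(1)$. For any rule $\widehat\bc$ based on
$X_1,\ldots,X_n$, Pinsker's inequality and \eqref{eq:null} give
\[
  \E\int g_{\widehat\bc}\,dP=\E g_{\widehat\bc}(X_{n+1})
  \le\frac38+o(1)+3\sqrt{2I_n}=\frac38+o(1).
\]
Comparing with \eqref{eq:planted}, the expected excess risk averaged
over $P$ is at least $\frac18-o(1)$. This proves the first assertion.
The second follows from $k/n=32/b$ and $\log k\le b^2$.
\end{proof}

\subsection{Maxima of linear functionals and multiclass losses}

Apply Theorem~\ref{thm:contraction} in $\mathcal H^k$, with $z_{i,j}$
equal to $x_i$ in the $j$th block and zero elsewhere, and with the
functions $h\mapsto\phi_i(\Lambda h)/\Lambda$. This gives the following
bound.

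\begin{corollary}\label{cor:multiclass}
Let $k\ge2$, $\Lambda>0$, and $x_1,\ldots,x_n\in B$. If
$\phi_1,\ldots,\phi_n:\mathbb R^k\to\mathbb R$ are convex and
$1$-Lipschitz in the maximum norm, then
\[
  \E\sup_{\sum_j\|w_j\|^2\le\Lambda^2}\frac1n\sum_{i=1}^n
    \sigma_i\phi_i\bigl(\ip{w_1}{x_i},\ldots,\ip{w_k}{x_i}\bigr)
  \le C\Lambda\sqrt{\frac{\log k}n}.
\]
\end{corollary}

The cross-entropy loss and the multiclass hinge loss are convex and
$2$-Lipschitz in the maximum norm, so the corollary applies to both.
Taking $\Lambda=\sqrt k$ bounds the Rademacher average of the functions
$x\mapsto\max_{j\le k}\ip{w_j}x$, with $w_j\in B$, by
$C\sqrt{k\log k/n}$. For large $k$ and $n\ge k\log k$, this order is
attained by some sample. Indeed, each $g_\bc$ is $\sqrt{10}$ times such
a maximum, evaluated at $(2x,-1)/\sqrt5$, and a smaller bound would
contradict Theorem~\ref{thm:main} through \eqref{eq:symmetrization}.

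\begin{thebibliography}{99}

\bibitem{AC}
G. Appert and O. Catoni, New bounds for $k$-means and information
$k$-means, arXiv:2101.05728.

\bibitem{AAV}
A. R. Asadi, E. Abbe, and S. Verd\'u, Chaining mutual information and
tightening generalization bounds, \emph{Advances in Neural Information
Processing Systems} 31 (2018).

\bibitem{AK}
I. Attias and A. Kontorovich, Fat-shattering dimension of $k$-fold
aggregations, \emph{J. Mach. Learn. Res.} 25 (2024).

\bibitem{AB}
J.-Y. Audibert and O. Bousquet, Combining PAC-Bayesian and generic
chaining bounds, \emph{J. Mach. Learn. Res.} 8 (2007), 863--889.

\bibitem{BLL}
P. L. Bartlett, T. Linder, and G. Lugosi, The minimax distortion
redundancy in empirical quantizer design, \emph{IEEE Trans. Inform.
Theory} 44 (1998), 1802--1813.

\bibitem{BDL}
G. Biau, L. Devroye, and G. Lugosi, On the performance of clustering in
Hilbert spaces, \emph{IEEE Trans. Inform. Theory} 54 (2008), 781--790.

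\bibitem{BIK}
W. Burstein, A. Iosevich, and B. Krause, Bourgain's $\Lambda(p)$
selection theorem: a greedy proof with polynomial failure bounds,
arXiv:2609.12566.

\bibitem{Delsarte}
P. Delsarte, Bilinear forms over a finite field, with applications to
coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{EA}
D. Eisenstat and D. Angluin, The VC dimension of $k$-fold union,
\emph{Inform. Process. Lett.} 101 (2007), 181--184.

\bibitem{FMN}
C. Fefferman, S. Mitter, and H. Narayanan, Testing the manifold
hypothesis, \emph{J. Amer. Math. Soc.} 29 (2016), 983--1049.

\bibitem{FR}
D. J. Foster and A. Rakhlin, $\ell_\infty$ vector contraction for
Rademacher complexity, arXiv:1911.06468.

\bibitem{GV}
A. Garcia and J. F. Voloch, Fermat curves over finite fields,
\emph{J. Number Theory} 30 (1988), 345--356.

\bibitem{KKZ}
Y. Klochkov, A. Kroshnin, and N. Zhivotovskiy, Robust $k$-means
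clustering for distributions with two moments, \emph{Ann. Statist.} 49
(2021), 2206--2230.

\bibitem{LDZK}
Y. Lei, \"U. Dogan, D.-X. Zhou, and M. Kloft, Data-dependent
generalization bounds for multi-class classification, \emph{IEEE Trans.
Inform. Theory} 65 (2019), 2995--3021.

\bibitem{Maurer}
A. Maurer, A vector-contraction inequality for Rademacher complexities,
\emph{Algorithmic Learning Theory} (2016), 3--17.

\bibitem{RVR}
D. Russo and B. Van Roy, An information-theoretic analysis of Thompson
sampling, \emph{J. Mach. Learn. Res.} 17 (2016).

\bibitem{Zhang}
T. Zhang, Covering number bounds of certain regularized linear function
classes, \emph{J. Mach. Learn. Res.} 2 (2002), 527--550.

\end{thebibliography}

\end{document}
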